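# The braided quantum symmetry group of a finite graph C\*-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharjee, Joardar and Roy constructed a universal braided compact quantum group acting linearly on a graph C\*-algebra and preserving a critical KMS state. They computed it for the Cuntz algebras. We give a necessary and sufficient condition for its existence, for all finite graphs and all Markov states. Whenever it exists, we determine its presentation, representation category, fusion rules and fixed-point algebra. The answer is governed by colour refinement, and it is new also for trivial braiding.

## 1. Introduction

### 1.1 Setting

Let $E=(E^0,E^1,r,s)$ be a nonempty finite directed graph without isolated vertices, with vertex matrix $D$. Loops, parallel edges, sinks and sources are allowed. The algebra $C^*(E)$ is generated by orthogonal projections $P_v$ and elements $S_e$ with
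$$S_e^*S_f=\delta_{ef}P_{r(e)},\qquad P_v=\sum_{s(e)=v}S_eS_e^*\quad(v\text{ not a sink}).$$
Merging all sources into one vertex changes neither $C^*(E)$ nor its generators $S_e$. We therefore assume that $E$ has at most one source.

Fix $\zeta\in\mathbb T$ and integers $d_e$, and give $S_e$ degree $d_e$. As in [BJR], the braided tensor product $\boxtimes$ of $\mathbb T$-C\*-algebras has embeddings satisfying $j_1(x)j_2(y)=\zeta^{-\deg x\deg y}j_2(y)j_1(x)$. A braided compact quantum group $K$ is a unital $\mathbb T$-C\*-algebra $C(K)$ with an equivariant, coassociative, bisimplifiable comultiplication $C(K)\to C(K)\boxtimes C(K)$.

A *linear action* of $K$ is an equivariant, coassociative, unital $*$-homomorphism $\eta:C^*(E)\to C^*(E)\boxtimes C(K)$ that satisfies the Podleś density condition and has the form
$$\eta(S_f)=\sum_e j_1(S_e)j_2(q_{ef}).\tag{1}$$
It is *faithful* if the $q_{ef}$ generate $C(K)$. This is the meaning used in the proofs of [BJR], and for $d=0$ it agrees with their definition.

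A *weight* is a function $\theta:E^1\to(0,\infty)$. We extend it multiplicatively to paths and also regard it as a diagonal matrix. A state $\varphi$ is a *Markov state represented by $\theta$* if
$$\varphi(S_\xi S_\nu^*)=\delta_{\xi\nu}\,\theta(\xi)\,\mu(r(\xi))$$
for all paths $\xi,\nu$, where $\mu(v)=\varphi(P_v)$. The critical KMS state $\tau_E$ of [BJR] has $\theta=1/\rho(D)$, where $\rho(D)$ is the spectral radius. Every gauge KMS$_\beta$ state with $\beta\ne0$ is Markov, with $\theta=e^{-\beta}$. Every finite graph has a Markov state with $\mu>0$: take $\mu$ uniform and $\theta_e=1/|s^{-1}(s(e))|$.

Call an edge $e$ *null* if $\mu(r(e))=0$. The state determines $\theta$ on the other edges. On null edges $\theta$ is arbitrary, because a path containing a null edge ends in a zero of $\mu$.

We write $\mathrm{Qaut}_\zeta(E,\varphi)$ for the universal faithful $\varphi$-preserving linear action, if it exists. Universality means that its algebra maps to that of any other such action by a unique equivariant Hopf $*$-homomorphism intertwining the actions.

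### 1.2 Previous results

The main theorem of [BJR] asserts that $\mathrm{Qaut}_\zeta(E,\tau_E)$ exists when $E$ has no sinks. Its proof uses $\mu>0$, and it defines the quantum group through an unspecified ideal. The example computed there is $\mathcal O_n$. Habbestad and Neshveyev [HN] obtain that example, and many other braided quantum groups, by transmutation of ordinary ones.

For trivial braiding, Joardar and Mandal proved existence for critical KMS states with $\mu>0$ [JM2]. They also constructed a variant $Q^{\rm Lin}_\tau(E)$ that allows sinks [JM1]. These quantum groups have been identified for particular families:

- direct sums of Cuntz algebras [KM2];
- a class of graphs giving duals of free groups [KM1];
- graphs giving $U_n^+$, $H_n^{\infty+}$ or $SH_n^{\infty+}$ [KM3].

See [KM4] for a recent account. I know of no earlier computation for general graphs. Ergodic actions on $\mathcal O_n$ appear in [Wa2] and, for a quantum isometry group, in [FGS].

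### 1.3 New results

Let $\pi$ be a partition of $E^0$ into *classes*. Its *blocks* are the nonempty sets $E_{ij}=s^{-1}(i)\cap r^{-1}(j)$, where $i,j\in\pi$. Call $\pi$ *$\theta$-equitable* if, for all classes $i,j$, the sums
$$a_{ij}=\sum_{s(e)=v,\ r(e)\in j}\theta_e,\qquad b_{ij}=\sum_{s(e)\in i,\ r(e)=v'}\theta_e^{-1}\tag{2}$$
do not depend on $v\in i$ and $v'\in j$. *Colour refinement* repeatedly splits classes according to these sums. It ends at the coarsest $\theta$-equitable refinement of the initial partition. Given $\varphi$, let $\pi(\theta)$ be the result when the initial classes are the level sets of $\mu$.

For a $\theta$-equitable $\pi$, let $C(G_\zeta(\theta,\pi))$ be the universal unital C\*-algebra generated by $p_{vv'}$ and $q_{ef}$ with these relations:

- **(R1)** $p$ is a magic unitary, that is, a matrix of projections with row and column sums $1$. It *respects* $\pi$: $p_{vv'}=0$ for $v,v'$ in different classes.
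- **(R2)** $q_{ef}=p_{s(e)s(f)}\,q_{ef}\,p_{r(e)r(f)}$.
- **(R3)** $q$ and $\theta^{1/2}\bar q_\zeta\theta^{-1/2}$ are unitary, where $\bar q_\zeta=(\zeta^{d_e(d_f-d_e)}q_{ef}^*)$.

We show that this is a braided compact quantum group acting by (1). For $\zeta=1$ it is an ordinary compact quantum group, denoted $G(\theta,\pi)$, and we then write $u$ for $q$.

**Theorem A.** *Let $\varphi$ be a Markov state. Then $\mathrm{Qaut}_\zeta(E,\varphi)$ exists if and only if:*

> $(\star)$ *There is a weight $\theta_0$ representing $\varphi$ such that, for every weight $\theta$ representing $\varphi$, the ratio $\theta/\theta_0$ is constant on each block of $\pi(\theta)$.*

*In that case $\mathrm{Qaut}_\zeta(E,\varphi)=G_\zeta(\theta_0,\pi(\theta_0))$.*

*Condition $(\star)$ holds if there are no null edges. More generally, it holds if the null edges form a forest in the bipartite graph where $e$ joins $(s(e),0)$ to $(r(e),1)$. It fails if two null edges are parallel.*

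For example, take $D=\begin{pmatrix}3&1\\0&2\end{pmatrix}$. This graph has no sinks, and its critical KMS state has $\mu=(1,0)$. The two loops at the second vertex are null, so there is no universal object, even for $d=0$. Thus the main theorem of [BJR] needs an additional hypothesis, and $(\star)$ is the exact one.

To describe the representations, form a labelled quiver $\Lambda$. Its vertices are the classes and a base point $*$. It has:

- an arrow $x:i\to j$ for each block $E_{ij}$, with label $\lambda_x=\sqrt{a_{ij}b_{ij}}$;
- an arrow $\iota_i:*\to i$ for each class, with label $\sqrt{|i|}$.

We will see that either $\lambda_x=2\cos(\pi/(\ell_x+2))$ for an integer $\ell_x\ge1$, or $\lambda_x\ge2$. In the latter case put $\ell_x=\infty$. Define $[0]_x=0$, $[1]_x=1$ and $[n+1]_x=\lambda_x[n]_x-[n-1]_x$.

A *letter* is an arrow $x$ or its formal reverse $\bar x$, which has the same label. A *word* is a path of letters, with no cancellation. It is *closed* if it starts and ends at $*$. A word splits uniquely into *runs*, the maximal subwords of the form $x\bar xx\cdots$ with $x$ a letter. It is *admissible* if each run in $x,\bar x$ has length at most $\ell_x$.

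Define a product of composable admissible words recursively. If one word is empty, or the two letters that meet are not reverses of each other, put $w\circ w'=ww'$. Otherwise write $w=w_0y$ and $w'=y'w_0'$, where the runs $y,y'$ are in $x,\bar x$ and have lengths $m,m'$. Let $y_n$ be the alternating word of length $n$ with the same first letter as $y$. Put
$$w\circ w'=\sum_n w_0y_nw_0'+\delta_{mm'}\,(w_0\circ w_0'),\tag{3}$$
where the sum is over the positive $n$ satisfying
$$|m-m'|\le n\le\min(m+m',\,2\ell_x-m-m'),\qquad n\equiv m+m'\pmod 2.\tag{4}$$

**Theorem B.** *Let $\pi$ be $\theta$-equitable and $G=G(\theta,\pi)$.*

1. *The irreducible representations $V_w$ of $G$ are indexed by the admissible closed words. Their fusion rules are given by $\circ$. The quantum dimension of $V_w$ is the product of $[n+1]_x$ over its runs, where $n$ is the length of the run.*
2. *The unitary tensor category $\operatorname{Rep}G$ depends only on the labelled pointed quiver $\Lambda$.*
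3. *The matrix $u$ is the direct sum of the inequivalent irreducibles $V_{\iota_ix\bar\iota_j}$, one for each block. The entries of $p$ generate the Hopf $*$-algebra of the free product $\ast_{i\in\pi}S^+_{|i|}$.*
4. *$\operatorname{Rep}G_\zeta(\theta,\pi)$ is unitarily monoidally equivalent to $\operatorname{Rep}(\mathbb T\times G)$.*

Let $E/\pi$ be the graph of classes and blocks. For a path $\gamma$ in $E/\pi$, possibly of length zero, let $P_\gamma=\sum_\xi S_\xi S_\xi^*$, summed over the paths $\xi$ of $E$ lying over $\gamma$.

**Theorem C.** *The fixed-point algebra of $G_\zeta(\theta,\pi)$ on $C^*(E)$ is the closed span of the commuting projections $P_\gamma$. The action is ergodic if and only if $\pi$ has one class.*

Section 6 gives applications. We compute $Q_\tau^{\rm Lin}(E)$ for every $E$. For a $k$-regular graph on $n$ vertices it is monoidally equivalent to $U_k^+\wr_*S_n^+$, yet for $k\ge2$ and $n\ge4$ it determines the regular graph up to reversal. We also obtain an ergodic action of a compact matrix quantum group on every simple purely infinite Cuntz–Krieger algebra.

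The categories used below are Temperley–Lieb–Jones 2-categories in the sense of Morrison and Walker. Their realisation on weighted graphs comes from [DY, FH]. The fusion rules generalise Banica's for $U_n^+$ [Ba], and Section 4 follows the idea of [HN]. For quantum automorphism groups of graphs, colour classes are known to be unions of orbits (see [DKRSZ]). Here they are exactly the orbits.

## 2. The unbraided relations

Call $(p,u)$ a *$\theta$-pair* in a C\*-algebra if $p$ is a magic unitary and (R2) and (R3) hold with $\zeta=1$.

Let $\bar e$ be the reverse of the edge $e$, and put
$$\theta_{\bar e}=\theta_e^{-1},\qquad u_{\bar e\bar f}=(\theta_e/\theta_f)^{1/2}u_{ef}^*.\tag{5}$$
This turns a $\theta$-pair for $E$ into one for the reversed graph.

Multiply $\sum_fu_{ef}u_{gf}^*=\delta_{eg}$ on the left by $p_{s(e)v}$, and $\sum_eu_{ef}^*u_{eg}=\delta_{fg}$ on the left by $p_{v\,r(f)}$. By (R2),
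$$\sum_{f:\,s(f)=v}u_{ef}u_{gf}^*=\delta_{eg}\,p_{s(e)v},\qquad \sum_{e:\,r(e)=v}u_{ef}^*u_{eg}=\delta_{fg}\,p_{v\,r(f)}.\tag{6}$$
The same identities hold for reversed edges.

**Lemma 1.** *Let $(p,u)$ be a $\theta$-pair such that $p$ respects a partition $\pi$.*

1. *$u$ is block diagonal, and $(p,u)$ is a $\theta'$-pair whenever $\theta'/\theta$ is constant on each block.*
2. *$p$ respects the coarsest $\theta$-equitable refinement of $\pi$.*

*Proof.* Part 1 follows from (R2). For part 2, fix a class $j$ and vertices $v,v'$. Put $X_v=\{e:s(e)=v,\ r(e)\in j\}$, and consider
$$\sum_{e\in X_v}\sum_{f\in X_{v'}}\theta_e\,u_{ef}u_{ef}^*.$$
Since $u$ is block diagonal, the range condition on either one of $e,f$ may be dropped. Summing first over $f$, the first identity in (6) gives $\big(\sum_{e\in X_v}\theta_e\big)p_{vv'}$. Summing first over $e$, the second identity in (6) for reversed edges gives $\big(\sum_{f\in X_{v'}}\theta_f\big)p_{vv'}$.

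Hence $p_{vv'}=0$ if $v$ and $v'$ have different outgoing sums in (2). The reversed graph gives the same conclusion for incoming sums. So $p$ respects each successive step of colour refinement. ∎

Now let $\pi$ be $\theta$-equitable and $G=G(\theta,\pi)$. Put
$$\Delta(p_{vv'})=\sum_{v''}p_{vv''}\otimes p_{v''v'},\qquad\Delta(u_{ef})=\sum_gu_{eg}\otimes u_{gf}.$$
These formulas clearly preserve (R1) and (R3). They preserve (R2) because $p_{s(e)v}u_{eg}=\delta_{v,s(g)}u_{eg}$, and similarly on the right. The matrix $p\oplus u$ is unitary and has invertible conjugate, so $G$ is a compact matrix quantum group.

For sequences of edges $\xi=e_1\cdots e_n$ and $\nu=f_1\cdots f_n$, put
$$u_{\xi\nu}=u_{e_1f_1}\cdots u_{e_nf_n}.\tag{7}$$
By (R2), this vanishes if exactly one of $\xi,\nu$ is a path.

**Lemma 2.** *There is a unital $*$-homomorphism $\alpha:C^*(E)\to C^*(E)\otimes C(G)$ with*
$$\alpha(S_f)=\sum_eS_e\otimes u_{ef},\qquad\alpha(P_{v'})=\sum_vP_v\otimes p_{vv'}.$$
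*It preserves every Markov state represented by $\theta$ whose $\mu$ is constant on classes.*

*Proof.* The proposed images of the $P_v$ are orthogonal projections with sum $1$. The second identity in (6) gives $\alpha(S_f)^*\alpha(S_g)=\delta_{fg}\alpha(P_{r(f)})$. The first gives
$$\sum_{s(f)=v'}\alpha(S_f)\alpha(S_f)^*=\sum_{v\text{ not a sink}}P_v\otimes p_{vv'}.$$
This equals $\alpha(P_{v'})$ if $v'$ is not a sink, since $\pi$ separates sinks from other vertices. So $\alpha$ exists.

Invariance of $\varphi$ on $S_\nu S_{\nu'}^*$ is immediate if the lengths differ or are both zero. For a common length $n\ge1$,
$$(\varphi\otimes\mathrm{id})\alpha(S_\nu S_{\nu'}^*)=\mu(r(\nu))\sum_{\xi\in(E^1)^n}\theta(\xi)u_{\xi\nu}u_{\xi\nu'}^*=\delta_{\nu\nu'}\theta(\nu)\mu(r(\nu)).$$
The last step applies $n$ times the identity $\sum_e\theta_eu_{ef}u_{eg}^*=\delta_{fg}\theta_f$ from (R3). ∎

## 3. The representation category

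We prove parts 1–3 of Theorem B. The definition of $G$ and the arguments of this section also apply to graphs with isolated vertices.

By Lemma 1(1), we may rescale $\theta$ on blocks so that $a_{ij}=b_{ij}=\lambda_x$. Adjoin to $E$ a vertex $*$ and, for each $v\in i$, an edge $*\to v$ of weight $|i|^{-1/2}$ lying over $\iota_i$. Then adjoin all reversed edges, with reciprocal weights. For every letter $x$ and every vertex $v$ over its initial point,
$$\sum_{e\text{ over }x,\ s(e)=v}\theta_e=\lambda_x.\tag{8}$$

For a word $w$, let $H_w$ be the Hilbert space with orthonormal basis the paths over $w$. A *cup* is a map
$$H_{ww'}\to H_{wx\bar xw'},\qquad \xi\nu\mapsto\sum_{e\text{ over }x,\ s(e)=r(\xi)}\theta_e^{1/2}\,\xi e\bar e\nu.$$
Its adjoint, a *cap*, sends $\xi e\bar f\nu$ to $\delta_{ef}\theta_e^{1/2}\xi\nu$.

Let $\mathcal T(w,w')$ be the span of all composites of cups and caps from $H_w$ to $H_{w'}$, including identities. These maps preserve the endpoints of paths, so concatenation defines a tensor product on them. For closed words it is the ordinary tensor product, with $H_{ww'}=H_w\otimes H_{w'}$.

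A cup followed by a cap simplifies by one of three rules:

- If they involve the same two positions, the composite is $\lambda_x$, by (8).
- If they share one position, the composite is the identity, since $\theta_e\theta_{\bar e}=1$.
- If they are disjoint, they can be applied in the opposite order.

So every composite has a *normal form*: a scalar times a sequence of caps followed by a sequence of cups. In particular, the endomorphisms of an empty word are scalars. The nested cups $R_w:v\mapsto\sum_{s(\xi)=v}\theta(\xi)^{1/2}\xi\bar\xi$ and $R_{\bar w}$ solve the conjugate equations.

Put $p_{**}=1$ and $u_{*\to v,\,*\to v'}=p_{vv'}$, and use (5) for reversed edges. For each letter, the resulting matrix is unitary and satisfies (R2), hence (6). For a closed word $w$, define $U^w=(u_{\xi\nu})$ by (7), with $\xi,\nu$ ranging over the paths over $w$.

**Proposition 3.** *The $U^w$ are unitary representations of $G$, and $\operatorname{Hom}(U^w,U^{w'})=\mathcal T(w,w')$. Every irreducible representation of $G$ occurs in some $U^w$.*

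*Proof.* The vanishing property after (7) shows that $U^w$ is a corepresentation. To compute $U^wU^{w*}$, sum over the last edge using (6). The resulting entry of $p$ is absorbed by the neighbouring factor, and induction gives $1$. For $U^{w*}U^w$, start with the first edge.

Clearly $U^{ww'}=U^w\otimes U^{w'}$. By (5) and (6),
$$\sum_{s(f)=v}\theta_f^{1/2}u_{ef}u_{\bar g\bar f}=\delta_{eg}\,\theta_e^{1/2}p_{s(e)v}.$$
Inserting this in (7) shows that cups are intertwiners. By unitarity, so are caps.

Apply Woronowicz's Tannaka–Krein theorem [Wo] to $\mathcal T$ restricted to closed words. It gives a compact quantum group $G'$ with the following properties. The algebra $C(G')$ is universally generated by the entries of unitaries $W^w$ such that $W^\emptyset=1$, $W^{ww'}=W^w\otimes W^{w'}$ and all maps in $\mathcal T$ intertwine. Moreover, $\operatorname{Hom}(W^w,W^{w'})=\mathcal T(w,w')$.

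We therefore have a morphism $\Phi:C(G')\to C(G)$ with $W^w\mapsto U^w$. It suffices to invert it. Put
$$p'=\bigoplus_iW^{\iota_i\bar\iota_i},\qquad u'=\bigoplus_{x:i\to j}W^{\iota_ix\bar\iota_j},$$
where the second sum is over blocks. These matrices are indexed by $E^0$ and $E^1$. We check (R1)–(R3) for them. Up to a nonzero scalar, the cap on $\bar\iota_i\iota_i$ is the surjection
$$H_{w\bar\iota_i}\otimes H_{\iota_iw'}\to H_{ww'}\tag{9}$$
that concatenates composable paths and kills other pairs.

For $w=\iota_i$ and $w'=\bar\iota_i$, the map (9) is multiplication in $\mathbb C^i$. It intertwines, so the entries of $p'$ are idempotents. They are contractions, hence projections. Unitarity now gives (R1).

For $w=\iota_i$ and $w'=x\bar\iota_j$, the intertwining property gives $p'_{s(e)v}u'_{ef}=\delta_{v,s(f)}u'_{ef}$. The choice $w=\iota_ix$, $w'=\bar\iota_j$ gives the other half of (R2).

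The nested cup shows that $\sum_{e\in E_{ij}}\theta_e^{1/2}e\otimes\bar e$ is invariant. So $W^{\iota_j\bar x\bar\iota_i}$ is the corresponding block of $\theta^{1/2}\overline{u'}\theta^{-1/2}$, which proves (R3).

We obtain a $*$-homomorphism $\Phi':C(G)\to C(G')$ with $\Phi\Phi'=\mathrm{id}$. By (9), each $W^w$ is a quotient of a tensor product of blocks of $p'$, of $u'$, and of their conjugates. Hence $\Phi'$ is onto, and it is inverse to $\Phi$. ∎

*Proof of Theorem B(2).* For $T\in\mathcal T(w,w)$, the map $R_w^*(T\otimes1)R_w$ is a scalar $\operatorname{tr}T$. For every vertex $v$ over the initial point of $w$,
$$\operatorname{tr}T=\sum_{s(\xi)=v}\theta(\xi)\langle T\xi,\xi\rangle.$$
So $\operatorname{tr}$ is positive, faithful, and multiplicative on tensor products.

A formal linear combination $T$ of composites of cups and caps thus acts as zero exactly when $\operatorname{tr}(T^*T)=0$. The three rules compute this number from the labels $\lambda_x$ alone. Hence $\mathcal T$ depends only on $\Lambda$. By Proposition 3, so does $\operatorname{Rep}G$. ∎

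*Proof of Theorem B(1).* Let $f_w\in\mathcal T(w,w)$ be the projection onto the common kernel of all caps on $H_w$. The normal form gives
$$f_{w'}\mathcal T(w,w')f_w=\delta_{ww'}\,\mathbb Cf_w.$$
So the nonzero $f_w$ are minimal and pairwise inequivalent.

Let $g\in\mathcal T(w,w)$ be any minimal projection. If all caps kill $g$, then $g=f_w$. Otherwise, polar decomposition of a cap composed with $g$ makes $g$ equivalent to a minimal projection on a shorter word. By induction, $g$ is equivalent to some $f_{w'}$.

Caps act only inside runs. If $w$ has runs $y^{(1)},\dots,y^{(k)}$, then
$$f_w=f_{y^{(1)}}\otimes\cdots\otimes f_{y^{(k)}}.\tag{10}$$

On alternating words in $x,\bar x$, the cups and caps form a quotient of the shaded Temperley–Lieb category with loop value $\lambda_x$. Its Markov trace is positive definite. We use the standard facts about such a quotient [J, We, GW]:

- $\lambda_x$ has the form stated in Section 1.
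- The Jones–Wenzl projection $f_n$, the largest projection on $n$ strands killed by all caps, is nonzero exactly when $n\le\ell_x$. Its trace is then $[n+1]_x$.
- For $m,m'\le\ell_x$, one has $f_m\otimes f_{m'}\cong\bigoplus_nf_n$, with $n\ge0$ as in (4).

By (10) and multiplicativity of the trace, $f_w\ne0$ exactly when $w$ is admissible. In that case $\operatorname{tr}f_w=\operatorname{tr}f_{\bar w}=\prod[n+1]_x$.

For closed admissible $w$, let $V_w$ be the restriction of $U^w$ to $f_wH_w$. By Proposition 3, these are all the irreducibles. The compressed nested cups solve the conjugate equations for $V_w$, and both have squared norm $\operatorname{tr}f_w$. This number is therefore the quantum dimension.

It remains to compute $f_w\otimes f_{w'}$. If the meeting letters are not reverses of each other, it equals $f_{ww'}$. Otherwise,
$$f_w\otimes f_{w'}\cong\bigoplus_nf_{w_0}\otimes f_{y_n}\otimes f_{w_0'}.$$
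For $n>0$, the word $y_n$ begins with the first letter of $y$ and, by parity, ends with the last letter of $y'$. So it is a run of $w_0y_nw_0'$, and the summand is $f_{w_0y_nw_0'}$. The term $n=0$ occurs exactly when $m=m'$, and it equals $f_{w_0}\otimes f_{w_0'}$. This is (3). ∎

*Proof of Theorem B(3).* No cap acts on $\iota_ix\bar\iota_j$, so the corresponding block of $u$ is $V_{\iota_ix\bar\iota_j}$.

The Hopf $*$-algebra generated by $p$ corresponds to the closed words in the letters $\iota_i,\bar\iota_i$. By the normal form, morphisms between these words involve no other letters. The concrete category is therefore the same as for the edgeless graph with partition $\pi$. For that graph only (R1) remains, and it presents $\ast_iS^+_{|i|}$. ∎

## 4. The braiding

For a unital $\mathbb T$-C\*-algebra $C$, let $\widetilde C=C\rtimes\mathbb Z$. Its implementing unitary $z$ satisfies $zcz^*=\zeta^{-\deg c}c$ for homogeneous $c$. We use two standard facts [MRW, KMRW].

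First, there is an injective $*$-homomorphism
$$\Psi:X\boxtimes C\to X\otimes\widetilde C,\qquad j_1(x)j_2(c)\mapsto x\otimes z^{\deg x}c.$$
For a $\mathbb T$-invariant state $\varphi$ on $X$, it satisfies $\varphi\boxtimes\mathrm{id}=(\varphi\otimes\mathrm{id})\Psi$.

Second, if $C$ is a braided compact quantum group, then $\widetilde C$ is an ordinary one, its *bosonization*. The comultiplication is $z\mapsto z\otimes z$, $c\mapsto\Psi\Delta(c)$. The two have the same representation category (see [HN, §1]).

Suppose a unitary $z$ commutes with the $p_{vv'}$ and satisfies $zq_{ef}z^*=\zeta^{d_e-d_f}q_{ef}$. Put $Z=\operatorname{diag}(z^{d_e})$ and $t=Zq$. Then
$$t_{ef}^*=\zeta^{d_e(d_f-d_e)}z^{-d_e}q_{ef}^*,\qquad\text{that is,}\qquad\bar t=Z^*\bar q_\zeta.$$
Consequently,
$$(p,q)\text{ satisfies (R1)–(R3)}\iff(p,t)\text{ satisfies (R1)–(R3) with }\zeta=1.\tag{11}$$

Let $C=C(G_\zeta(\theta,\pi))$. Its relations are homogeneous for $\deg p_{vv'}=0$ and $\deg q_{ef}=d_f-d_e$, which defines the circle action. By (11) and the universal properties,
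$$\widetilde C\cong C(G)\rtimes\mathbb Z,\qquad t\leftrightarrow u.\tag{12}$$
The definition of $\Psi$ gives
$$\begin{aligned}\Psi\Big(\sum_gj_1(q_{eg})j_2(q_{gf})\Big)&=(z\otimes z)^{-d_e}\sum_gt_{eg}\otimes t_{gf},\\ \Psi\Big(\sum_ej_1(S_e)j_2(q_{ef})\Big)&=\sum_eS_e\otimes t_{ef}.\end{aligned}\tag{13}$$

**Proposition 4.** *$G_\zeta(\theta,\pi)$ is a braided compact quantum group with $\Delta(p)=j_1(p)j_2(p)$ and $\Delta(q)=j_1(q)j_2(q)$. Formula (1) defines a faithful linear action $\eta$ with $\Psi\eta=\alpha$. It preserves the states in Lemma 2.*

*Proof.* Apply (11) with the unitary $z\otimes z$ to the first line of (13). It shows that $\Delta$ respects the relations. The second line and Lemma 2 show that $\eta$ exists and preserves the states. Equivariance and coassociativity hold on generators.

For the density conditions, let $\mathcal A$ be the $*$-algebra generated by the entries of $p$ and $q$. Each $M\in\{p,q,\bar q_\zeta\}$ is invertible over $\mathcal A$ and satisfies $\Delta(M)=j_1(M)j_2(M)$. For $\bar q_\zeta$ this follows from
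$$d_e(d_f-d_e)+(d_g-d_e)(d_f-d_g)=d_e(d_g-d_e)+d_g(d_f-d_g).$$
Hence every entry $c$ of these matrices satisfies
$$j_1(c)\in\operatorname{span}\Delta(\mathcal A)j_2(\mathcal A),\qquad j_2(c)\in\operatorname{span}j_1(\mathcal A)\Delta(\mathcal A).$$
Both properties pass to products, since homogeneous elements in different legs commute up to scalars. This proves bisimplifiability. The Podleś condition follows in the same way from (1) and $\eta(S_f^*)=\sum_ej_1(S_e^*)j_2((\bar q_\zeta)_{ef})$.

Finally, (6) gives $p_{v\,r(f)}=\sum_{r(e)=v}q_{ef}^*q_{ef}$. This covers all columns of $p$ except possibly that of the unique source, which is determined by the row sums. So the action is faithful. ∎

*Proof of Theorem B(4).* By (12) and (13), the Hopf $*$-algebra of the bosonization is $\bigoplus_{n\in\mathbb Z}z^n\mathcal O(G)$. Here $z$ is group-like, and the Hopf $*$-algebra $\mathcal O(G)$ of $G$ is a Hopf subalgebra. Its irreducibles are therefore the pairwise inequivalent $z^n\otimes V_w$.

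Let $\chi$ be the character of $C(G)$ with $\chi(p)=I$ and $\chi(u)=\operatorname{diag}(\zeta^{d_e})$. The identity $zVz^*=\chi(V)V\chi(V)^*$ holds for $V=p,u$, hence for all unitary representations $V$. So $\chi(V):V\otimes z\to z\otimes V$ is a unitary intertwiner, natural and multiplicative in $V$. Its powers make $(n,V)\mapsto z^n\otimes V$ a unitary monoidal equivalence. ∎

## 5. Universality

We first analyse an arbitrary linear action. We assume neither an invariant state nor injectivity.

**Lemma 5.** *Let $K$ act linearly by (1), and put $t=Zq$ in its bosonization. Then:*

1. *$t$ is a unitary representation.*
2. *There is a magic unitary $p$, with entries of degree zero in $C(K)$, such that $\Psi\eta(P_{v'})=\sum_vP_v\otimes p_{vv'}$ and $(p,t)$ satisfies (R2).*
3. *There is a positive invertible scalar matrix $Q$ such that $Q^{1/2}\bar tQ^{-1/2}$ is unitary, and $Q_{ef}=0$ unless $s(e)=s(f)$ and $r(e)=r(f)$.*

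*Proof.* Equivariance and coassociativity give $\deg q_{ef}=d_f-d_e$ and $\Delta(q)=j_1(q)j_2(q)$. By (13), $\beta=\Psi\eta$ is an ordinary action of the bosonization, with $\beta(S_f)=\sum_eS_e\otimes t_{ef}$. Its Podleś condition follows by applying $\Psi$ to that of $\eta$ and multiplying by powers of $1\otimes z$.

We recall the spectral theory of actions [Po, DC]. The isotypic projections $\mathsf E_\sigma$ are bounded, mutually orthogonal idempotents obtained by slicing $\beta$. Their ranges span a dense $*$-subalgebra $\mathcal B$, on which $\beta$ is a counital Hopf $*$-algebra coaction. Their common kernel is the kernel $N$ of the reduced action. It is an ideal, and $N\cap\mathcal B=0$.

Let $L$ be the $*$-algebra generated by the $S_e$. We claim that $L\subseteq\mathcal B$. For $b\in L$, all $\mathsf E_\sigma b$ lie in one finite-dimensional subspace of $L$, so only finitely many are nonzero. Put $Rb=\sum_\sigma\mathsf E_\sigma b$. Then $Rb\in L\cap\mathcal B$ and $b-Rb\in N$. It follows that $R$ is an idempotent $*$-endomorphism of $L$. By universality it extends to $C^*(E)$. Its range is closed and contains every $\mathsf E_\sigma(L)$, so it is all of $C^*(E)$. Thus $R=\mathrm{id}$, proving the claim.

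In particular, $t$ is a counital corepresentation of the Hopf $*$-algebra, so $t$ and $\bar t$ are invertible.

We have $\beta(P_{r(f)})=\sum_eP_{r(e)}\otimes q_{ef}^*q_{ef}$. There is at most one source and $\beta$ is unital, so $\beta$ restricts to a coaction on $\operatorname{span}\{P_v\}$. Its matrix $p$ has entries of degree zero in $C(K)$, and it is a magic unitary [Wa1].

Applying $\beta$ to $S_f=P_{s(f)}S_fP_{r(f)}$ gives (R2). Applying it to $S_f^*S_g=\delta_{fg}P_{r(f)}$ gives
$$\sum_{r(e)=v}t_{ef}^*t_{eg}=\delta_{fg}\,p_{v\,r(f)}.$$
Summing over $v$ gives $t^*t=1$. As $t$ is invertible, it is unitary.

Let $\omega$ be the Woronowicz character $f_1$ of the bosonization [NT, §§1.4, 1.7]. It is multiplicative, and $\omega(V)$ is positive and invertible for each unitary representation $V$. The transpose $Q$ of $\omega(t)$ makes $Q^{1/2}\bar tQ^{-1/2}$ unitary. The positive invertible matrix $\omega(p)$ has entries in $\{0,1\}$ and row sums $1$, so it is the identity. Applying $\omega$ to (R2) now gives the last assertion. ∎

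### Proof of Theorem A

By Proposition 4, $G_\zeta(\theta,\pi(\theta))$ acts faithfully and preserves $\varphi$ for every weight $\theta$ representing $\varphi$.

*Parallel null edges.* Two parallel edges lie in the same block of every partition. If they are null, the ratio of their weights is arbitrary. So $(\star)$ fails.

*Sufficiency.* Assume $(\star)$. Let $K$ act linearly and preserve $\varphi$, and take $p,t,Q$ from Lemma 5.

Invariance gives $\sum_v\mu(v)p_{vv'}=\mu(v')1$. Multiplying by $p_{vv'}$ shows that $p$ respects the level sets of $\mu$. Hence $t_{ef}=0$ unless $\mu(r(e))=\mu(r(f))$. In particular, $t$ is the direct sum of a null part and a non-null part.

Invariance on $S_fS_g^*$ gives
$$\sum_e\theta_0(e)\mu(r(e))\,t_{ef}t_{eg}^*=\delta_{fg}\,\theta_0(f)\mu(r(f)).$$
On the non-null part we can cancel $\mu$. There $\theta_0^{1/2}\bar t\theta_0^{-1/2}$ is an invertible isometry, hence unitary. On the null part $Q$ is diagonal, because no two null edges are parallel.

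Let $\theta$ equal $Q$ on null edges and $\theta_0$ elsewhere. Then $\theta$ represents $\varphi$, and $(p,t)$ is a $\theta$-pair. By Lemma 1(2), $p$ respects $\pi(\theta)$. By $(\star)$ and Lemma 1(1), $(p,t)$ is a $\theta_0$-pair. By Lemma 1(2) again, $p$ respects $\pi(\theta_0)$.

Now (11) gives a $*$-homomorphism $C(G_\zeta(\theta_0,\pi(\theta_0)))\to C(K)$ with $q\mapsto q$. It is equivariant and intertwines the comultiplications and actions, as one checks on generators. Any morphism intertwining the actions sends $q$ to $q$, so it is unique.

*Necessity.* Suppose $K$ is universal, and take its matrix $Q$ from Lemma 5. Let $\theta$ represent $\varphi$. The morphism $C(K)\to C(G_\zeta(\theta,\pi(\theta)))$ extends to the crossed products, and under (12) it sends $t$ to $u$. Thus
$$\bar u^*Q\bar u=Q,\qquad\bar u^*\theta\bar u=\theta.$$
So $\theta^{-1}Q$ commutes with $\bar u$. By Theorem B(3) and Schur's lemma, $\theta^{-1}Q$ is diagonal and constant on each block of $\pi(\theta)$.

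In particular, $Q$ is diagonal. Let $\theta_0$ equal $Q$ on null edges and take the values forced by $\varphi$ elsewhere. Each block of $\pi(\theta)$ consists entirely of null edges or contains none. Hence $\theta_0$ satisfies $(\star)$.

*The forest case.* If there are no null edges, the representing weight is unique and $(\star)$ is trivial. Suppose the null edges form a forest, and discard its isolated vertices. Call a weight on this forest *normal* if the outgoing sums of $\theta$ equal $1$ and the incoming sums of $\theta^{-1}$ are constant on each component.

On a component with biadjacency matrix $M$, every weight has the form $\theta_e=h'_{r(e)}/h_{s(e)}$ with $h,h'>0$, because the component is a tree. Normality says that $Mh'=h$ and that $M^Th$ is proportional to $h'$. Since $M^TM$ is irreducible, the Perron–Frobenius theorem gives exactly one normal weight. Extend it to a weight $\theta_0$ representing $\varphi$.

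Let $\theta$ represent $\varphi$. Consider a connected component of the bipartite graph formed by the null blocks of $\pi(\theta)$, with matrices $a=(a_{ij})$ and $b=(b_{ij})$ from (2). The matrix $b^Ta$ is irreducible. Let $c$ be its positive eigenvector, and multiply $\theta$ on $E_{ij}$ by $c_j/(ac)_i$. The outgoing sums over null edges become $1$. The incoming sums become $(b^Tac)_j/c_j$, which is constant.

Doing this on every component produces a normal weight, which must be $\theta_0$. So $\theta/\theta_0$ is constant on blocks, and $(\star)$ holds. ∎

## 6. Fixed points and applications

*Proof of Theorem C.* First take $\zeta=1$. Let $\gamma,\gamma'$ be paths in $E/\pi$ with initial classes $i,i'$ and a common final class. Put $w=\iota_i\gamma\overline{\gamma'}\bar\iota_{i'}$. By (5) and (7), the map
$$H_w\to C^*(E),\qquad\xi\bar\nu\mapsto\theta(\nu)^{-1/2}S_\xi S_\nu^*$$
is equivariant. Here we omit the first and last edges of a path over $w$, which are determined by the rest.

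The images of these maps span a dense subspace. Applying the Haar expectation shows that the images of the invariant vectors span a dense subspace of the fixed-point algebra.

By Proposition 3 and the normal form, invariant vectors in $H_w$ are spanned by composites of cups. The word $w$ can be cancelled only from the middle outwards. So there are no nonzero invariant vectors unless $\gamma=\gamma'$. In that case they are the multiples of $\sum_\xi\theta(\xi)^{1/2}\xi\bar\xi$, whose image is $P_\gamma$.

For general $\zeta$, the algebra $\{b:\eta(b)=j_1(b)\}$ is $\mathbb T$-invariant, so it is the closed span of its homogeneous elements. An element $b\ne0$ of degree $n$ belongs to it exactly when $\alpha(b)=b\otimes z^n$. Since $\alpha(b)\in C^*(E)\otimes C(G)$, this forces $n=0$ and $\alpha(b)=b\otimes1$. The $P_\gamma$ have degree zero, so the fixed-point algebra is unchanged.

If there are at least two classes, the paths of length zero give nontrivial fixed projections. If there is one class, then $E$ has no sinks and every $P_\gamma$ equals $1$. ∎

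Let $\pi_E$ be the coarsest equitable partition for $\theta=1$, which is the output of ordinary colour refinement. Put $G_E=G(1,\pi_E)$. It is of Kac type, since $u$ and $\bar u$ are unitary.

**Corollary 6.**

1. *$Q^{\rm Lin}_\tau(E)=G_E$ for every $E$. If $E$ is strongly connected, then $\mathrm{Qaut}_\zeta(E,\tau_E)=G_\zeta(1,\pi_E)$.*
2. *Suppose $E$ and $F$ are fractionally isomorphic, meaning that some bijection $\pi_E\to\pi_F$ preserves the sizes of classes and blocks. Then $G_E$ and $G_F$ are monoidally equivalent.*
3. *$G_E$ is the dual of a discrete group if and only if all classes of $\pi_E$ are singletons and $E$ has no parallel edges. The group is then free on $E^1$.*

*Proof.* (1) By definition [JM1], $Q_\tau^{\rm Lin}(E)$ is universal among linear actions preserving the functional given by $\tau(S_eS_f^*)=\delta_{ef}$ and by $\tau(P_v)=1$ for sinks $v$. The first condition says that $\bar u^*\bar u=1$. By Lemma 5 with $d=0$, such an action gives a $\theta$-pair for $\theta=1$. By Lemma 1, it factors through $G_E$. Conversely, $G_E$ preserves $\tau$, because $\bar u$ is unitary and the sinks form a union of classes.

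If $E$ is strongly connected, the positive eigenvector of the matrix $(a_{ij})$ of $\pi_E$ lifts to a positive eigenvector of $D$. So $\mu$ is constant on the classes of $\pi_E$, and Theorem A applies.

(2) Here $\lambda_x=|E_{ij}|/\sqrt{|i||j|}$. Apply Theorem B(2).

(3) For a group dual, Theorem B(3) forces every block to be a single edge. Equitability and the absence of isolated vertices then force singleton classes. Conversely, under the stated conditions, the relations say that $p=I$ and that $u$ is diagonal with unitary entries. ∎

Call $E$ *$k$-regular* if all in-degrees and out-degrees equal $k$.

**Corollary 7.** *Let $E$ be $k$-regular on $n$ vertices. Then $G_E$ acts ergodically on $C^*(E)$, induces all of $S_n^+$ on the vertices, and is monoidally equivalent to $U_k^+\wr_*S_n^+$.*

*If $E$ and $F$ are regular of degree at least $2$ on at least $4$ vertices, then $G_E\cong G_F$ if and only if $F$ is isomorphic to $E$ or to its reverse.*

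*Proof.* The partition $\pi_E$ has one class, so Theorems C and B(3) give the first two claims. The graph $E$ is fractionally isomorphic to $n$ disjoint copies of a vertex with $k$ loops. The quantum group of that graph is $U_k^+\wr_*S_n^+$ [KM2], which gives the third claim.

By (5), reversing $E$ does not change $G_E$. Conversely, identify $G_E$ with $G_F$. Both labels $\sqrt n$ and $k$ are at least $2$, so the numbers $[m]_x$ increase strictly with $m$. By the dimension formula, $V_{\iota\bar\iota}=p\ominus1$ is the unique nontrivial irreducible of least dimension, namely $n-1$. Among the irreducibles that do not occur in tensor powers of $p$, only $u$ and $\bar u$ have the least dimension $nk$. Thus $p^E\cong p^F$. After reversing $F$ if necessary, there is also a unitary intertwiner $W$ from $u^E$ to $u^F$.

By (3), $u\otimes\bar u$ contains each of $1$ and $V_{\iota\bar\iota}$ exactly once. Let $s_v$ be the projection onto $\ell^2(s^{-1}(v))$. By (6),
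$$u(s_{v'}\otimes1)u^*=\sum_vs_v\otimes p_{vv'}.$$
So the $s_v$ span the sum of these two isotypic components of $B(\ell^2(E^1))$. Hence $Ws_vW^*=s_{\sigma(v)}$ for a bijection $\sigma:E^0\to F^0$ that intertwines $p^E$ and $p^F$.

The same argument for $\bar u$ gives a bijection $\sigma'$ for the projections onto $\ell^2(r^{-1}(v))$. The permutation matrix of $\sigma^{-1}\sigma'$ lies in $\operatorname{End}(p^E)$, which is spanned by the identity and the all-ones matrix. So $\sigma=\sigma'$. Thus $W$ maps the span of the edges $v\to v'$ onto the span of the edges $\sigma(v)\to\sigma(v')$, and $E\cong F$. ∎

**Corollary 8.** *Every simple purely infinite Cuntz–Krieger algebra $A$ admits an ergodic action of a compact matrix quantum group.*

*Proof.* We first write $A\cong C^*(E)$ with all entries of $D$ positive. Let $g_1,\dots,g_m$ generate $K_0(A)$, and put $g=[1]$ and $n=2m+2$. Map the standard basis of $\mathbb Z^n$ to
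$$g_1,\,-g_1,\,\dots,\,g_m,\,-g_m,\,2g,\,-g.$$
This surjection sends $(1,\dots,1)$ to $g$, and its kernel contains the primitive vector $c=(1,\dots,1,2)$.

Extend $c$ to a basis of the kernel, and add multiples of $c$ to make the other basis vectors strictly positive. Padding with copies of $c$ gives a strictly positive $n\times n$ integer matrix $M$ whose rows generate the kernel. Let $E$ have vertex matrix $D=I+M$.

Then $K_0(C^*(E))=\operatorname{coker}M^T\cong K_0(A)$, with matching unit classes [Ra]. Both $K_1$-groups are free of the same rank as $K_0(A)$. Both algebras are unital UCT Kirchberg algebras, so they are isomorphic by the Kirchberg–Phillips theorem [Ph].

Choose $h>0$ with $DD^Th=\kappa h$, and put
$$\theta_e=\frac{(D^Th)_{r(e)}}{\kappa\,h_{s(e)}}.$$
Every outgoing sum of $\theta$ is $1$, and every incoming sum of $\theta^{-1}$ is $\kappa$. So the one-class partition is $\theta$-equitable, and $G(\theta,\{E^0\})$ acts ergodically by Theorem C. ∎
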